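# Ballistic holon emission and absence of current reversal in the Bose-Hubbard chain with weak local particle loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Bose-Hubbard chain with one lossy site, starting from the Mott-insulating ground state at unit filling. For $\gamma\ll J\ll U$, simulations have suggested that the local currents reverse at times of order $1/\gamma$ and that a metastable state with outward currents forms. We solve the dynamics on this time scale in the limit where $\gamma/J$ and $J/U$ tend to zero, with no relation between the two and no cutoff on the occupation numbers. We prove that the losses become a Poisson process and that each loss emits an independent ballistic holon. The time-averaged current converges to an explicit profile which points towards the lossy site everywhere inside the light cone. A second, quantitative result shows that the inward current near the defect persists for $1\ll\gamma t\ll\sqrt{U/J}$.

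## I. Introduction

Removing particles from a single site is one of the simplest ways to drive a lattice gas out of equilibrium. Experiments with focused electron beams have used it to observe Zeno dynamics [1] and bistability [2].

Without interactions the problem can be solved exactly, both for bosons [3] and for fermions [4,5], and a weak defect produces ballistic profiles [4–6]. For interacting chains, our knowledge comes mainly from simulations and perturbative arguments [7,8]. Even hard-core bosons do not reduce to a quadratic problem, because the loss operator carries a Jordan-Wigner string [9].

Kiefer-Emmanouilidis and Sirker [10] simulated the infinite Bose-Hubbard chain at $U=12J$ and $\gamma=0.025J$ up to $\gamma t=5$. They reported that the depleted region stops growing and that the currents reverse, leading to a metastable state with currents pointing away from the defect. They proposed this as the behavior for $\gamma\ll J\ll U$ and attributed its onset to escaping doublons.

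Here we determine the dynamics in this regime rigorously and find no such reversal. The difficulty is that $1/\gamma$ may exceed any function of $U$, so no finite order of the strong-coupling expansion controls the evolution. We therefore construct holons and their collisions to all orders.

We use the Kirkwood-Thomas expansion [11,12] in the operator form of Yarotsky [13]. For bounded interactions, Refs. [13,14] construct scattering states of wave packets that move apart, and Ref. [15] treats ground states with unbounded interactions. We have to follow the packets through their collisions and couple them to the loss process. Our two-holon ansatz resembles the variational one of Ref. [16], and the resulting picture is the semiclassical one of Ref. [17].

Section II develops the methods. Section III contains the two main theorems and a comparison with Ref. [10], and Sec. IV concludes.

## II. Model and Methods

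We set $J=1$ and $\varepsilon=1/U$. On the open chain $\Lambda=\{-L,\dots,L\}$,

$$H=\sum_\beta T_\beta+UD,\qquad T_\beta=-(b_x^\dagger b_{x+1}+\text{h.c.}),\qquad D=\tfrac12\sum_x n_x(n_x-1),$$

where $\beta=\{x,x+1\}$ runs over the bonds. The system starts in the ground state $\Omega$ at unit filling, which has energy $E_0$, and evolves by

$$\dot\rho=-i[H,\rho]+\gamma\big(b_0\rho b_0^\dagger-\tfrac12\{n_0,\rho\}\big).$$

For an interval $I$ we define the particle deficit and the number of excess particles,

$$Q_I=\sum_{x\in I}(1-n_x),\qquad p_I=\sum_{x\in I}(n_x-1)_+ .$$

We write $N=Q_\Lambda$ and $Q_j=Q_{(j,L]}$. The current to the right is $\mathcal J_j=-i(b_j^\dagger b_{j+1}-\text{h.c.})$, and

$$\frac{d}{dt}\langle N\rangle=\gamma\langle n_0\rangle,\qquad \frac{d}{dt}\langle Q_j\rangle=-\langle\mathcal J_j\rangle\quad(j\ge0).\tag{1}$$

Throughout, $\varepsilon$ is sufficiently small, and $c$ denotes constants independent of $L$, $U$, $\gamma$ and $t$. We write $X=o(1)$ for

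$$\lim_{(\gamma,\varepsilon)\to(0,0)}\ \limsup_{L\to\infty}\|X\|=0 .$$

Momentum integrals use the measure $dk/2\pi$.

### A. Ground state

A configuration $\eta$ is a list of occupation numbers that equal one outside a finite set, its support. The configuration with empty support is $\mathbf 1$. We define

$$\hat\eta=\prod_{x\in\operatorname{supp}\eta}|\eta_x\rangle\langle1|_x,\qquad \sigma_x=|0\rangle\langle 1|_x,\qquad P_x=|1\rangle\langle1|_x .$$

The operators $\hat\eta$ commute, and a product vanishes if two supports overlap. The sums $F=\sum F_\eta\hat\eta$ thus form a commutative Banach algebra with norm $\|F\|_1=\sum|F_\eta|$, which dominates the operator norm. We identify $F$ with the vector $F|\mathbf 1\rangle$.

The charge, weight and interaction energy of a configuration are

$$q=\sum_x(1-\eta_x),\qquad w=\sum_x|1-\eta_x|,\qquad d=\tfrac12\sum_x\eta_x(\eta_x-1).$$

They satisfy $w\le q+2d$ and act on $F$ by multiplying its coefficients. In particular, $[D,F]=dF$. Let $\nu(\zeta,\eta)$ be the largest distance from a site of $\operatorname{supp}\zeta$ to $\operatorname{supp}\eta$.

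**Lemma 1.** *We have $\Omega\propto e^C|\mathbf 1\rangle$, where $C$ has charge zero and*

$$\|C\|_*:=\sup_x\sum_{\operatorname{supp}\eta\ni x}d(\eta)\,e^{10\operatorname{diam}\eta}|C_\eta|\le c\varepsilon .\tag{2}$$

*Moreover, $(H-E_0)F\Omega=(\mathcal LF)\Omega$ with a charge-conserving map $\mathcal L=Ud+\mathcal T+\mathcal R$. Here $\mathcal T\hat\eta$ is the sum of $T_\beta|\eta\rangle$ over the bonds meeting $\operatorname{supp}\eta$, and*

$$\sum_\zeta|\mathcal T_{\zeta\eta}|e^{10\nu(\zeta,\eta)}\le cw(\eta),\qquad \sum_\zeta|\mathcal R_{\zeta\eta}|e^{10\nu(\zeta,\eta)}\le c\varepsilon w(\eta).\tag{3}$$

*Proof.* Let $C_\beta$ be the part of $C$ whose supports meet $\beta$, so that $C_\beta^3=0$. The vector $e^C|\mathbf 1\rangle$ is an eigenvector if, for all neutral $\eta\ne\mathbf 1$,

$$C_\eta=-\frac{\varepsilon}{d(\eta)}\sum_\beta\langle\eta|e^{-C_\beta}T_\beta e^{C_\beta}|\mathbf 1\rangle .\tag{4}$$

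The right side is a polynomial of degree at most four in $C$. Each term is labeled by a bond $\beta$ and by configurations $\eta_i$ meeting it.

Let $w_\beta$ be the contribution of the two sites of $\beta$ to $w$. Since $\|T_\beta|\eta\rangle\|_1\le3+w_\beta(\eta)$, a term of $e^{-C_\beta}T_\beta e^{C_\beta}|\mathbf 1\rangle$ has norm at most $3\prod_i2w_\beta(\eta_i)|C_{\eta_i}|$. Its support lies in $\beta\cup\bigcup_i\operatorname{supp}\eta_i$ and has diameter at most $1+\sum_i\operatorname{diam}\eta_i$.

If this support contains $x$, then either $x\in\beta$, which leaves two bonds, or $x\in\operatorname{supp}\eta_i$ for some $i$. In the second case we sum first over the other configurations and then over $\beta$, using $\sum_\beta w_\beta(\eta_i)\le4d(\eta_i)$. Every multilinear part of (4) therefore has norm at most $c\varepsilon$ with respect to $\|\cdot\|_*$. Hence (4) is a contraction on a ball of radius $c\varepsilon$. The proof of Lemma 2 will identify this eigenvector as the ground state.

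From $(H-E_0)F\Omega=[H,F]\Omega$ we obtain

$$\mathcal LF=UdF+\sum_\beta e^{-C_\beta}[T_\beta,F]e^{C_\beta}|\mathbf 1\rangle .\tag{5}$$

The terms of the sum without $C$ give $\mathcal T$, and the others give $\mathcal R$. The same estimate, with $\sum_\beta w_\beta(\eta)\le2w(\eta)$, yields (3). ∎

We record three consequences.

*Infinite volume.* The construction also works on $\mathbb Z$, where it gives a translation-invariant $\mathcal L$. Near a fixed site, each iterate of (4) is independent of $L$ for large $L$, and the iterates converge uniformly in $L$. The finite-volume $\mathcal LF$ therefore converges to the infinite-volume one whenever $\|(w+d)F\|_1<\infty$. When such an $F$ acts on $\Omega$, we drop the configurations not contained in $\Lambda$. Duhamel's formula gives

$$\limsup_{L\to\infty}\big\|e^{-i(H-E_0)(t'-t)}F_t\Omega-F_{t'}\Omega\big\|\le\int_t^{t'}\|(i\partial_s-\mathcal L)F_s\|_1\,ds .\tag{6}$$

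*Product rule.* Define

$$\Gamma(F_1,\dots,F_n)=\mathcal L(F_1\cdots F_n)-\sum_iF_1\cdots(\mathcal LF_i)\cdots F_n .\tag{7}$$

By (5), $\Gamma(\hat\eta_1,\dots,\hat\eta_n)$ vanishes unless some bond meets two of the supports. The term $Ud$ always cancels, so its norm is at most $c\sum_iw(\eta_i)$.

*Local observables.* Let $C_x$ be the part of $C$ whose supports contain $x$. Since $C_x^2=0$,

$$(1-P_x)\Omega=C_x\Omega,\qquad\|C_x\|_1\le c\varepsilon .\tag{8}$$

If $V$ is a sum of single-site functions of $n_x$ that vanish at $n_x=1$, then

$$VF\Omega=\big([V,F]+[V,C]F\big)\Omega .\tag{9}$$

By (2), $\|[p_I,C]\|_1\le c\varepsilon|I|$. Because $C$ is neutral, only configurations straddling an end of $I$ contribute to $[Q_I,C]$. Thus $\|[Q_I,C]\|_1\le c\varepsilon$ and $[N,C]=0$.

### B. Energy estimates

**Lemma 2.** *There are constants $\mu,c_0$ such that $\mathcal E=H-E_0+\mu N+c_0\ge1$ and, for every interval $I$,*

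$$\max(-Q_I,0)\le c\varepsilon\mathcal E,\qquad p_I\le c\varepsilon(\mathcal E+|I|).\tag{10}$$

*For every $\gamma>0$ and $\gamma t\le U$,*

$$\langle\mathcal E\rangle_t+\gamma U\int_0^t\langle n_0(n_0-1)\rangle\,dt'\le c(1+\gamma t),\qquad \langle n_x\rangle_t\le1+c\varepsilon(1+\gamma t).\tag{11}$$

*Proof.* Take $V=\mu N+\frac U2Q_I$ or $V=\mu N-\frac U2p_I$. For $U\ge4\mu$, a site-by-site check gives $Ud(\eta)+V(\eta)\ge\mu w(\eta)$.

Every eigenvector of $H-E_0+V$ with fixed particle number has the form $F\Omega$. If its eigenvalue is $-\lambda\le0$, then (3) and (9) give

$$\mu\|wF\|_1+\lambda\|F\|_1\le c\|wF\|_1+\|[V,C]\|_1\|F\|_1 .$$

Fix $\mu$ larger than this $c$. Then $\lambda\le\|[V,C]\|_1$. For $I=\emptyset$ we get $\lambda=0$ and $F\propto1$, so $\Omega$ is the unique ground state at unit filling. For general $I$ and large $c_0$ we get the bound on $p_I$, together with

$$-Q_I\le2\varepsilon\mathcal E,\qquad n_x\le1+2\varepsilon\mathcal E .$$

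Let $\Pi$ project onto $Q_I<0$. It commutes with every term of $\mathcal E$ except the hopping across the ends of $I$, and $\pm T_\beta\le n_x+n_{x+1}$. Hence $\Pi\mathcal E\Pi+(1-\Pi)\mathcal E(1-\Pi)\le c\mathcal E$. It follows that $-\Pi Q_I\Pi\le2\varepsilon\Pi\mathcal E\Pi\le c\varepsilon\mathcal E$, which completes (10).

Finally, the master equation gives

$$\frac{d}{dt}\langle\mathcal E\rangle+\gamma U\langle n_0(n_0-1)\rangle=\gamma\Big\langle\mu n_0-\tfrac12\sum_{\beta\ni0}T_\beta\Big\rangle\le c\gamma\big(1+\varepsilon\langle\mathcal E\rangle\big).$$

Gronwall's inequality yields (11). ∎

### C. Holons and their collisions

We now work on $\mathbb Z$. Let $|\eta|$ be the largest $|x|$ in the support of $\eta$, and set $\|F\|_{(\kappa)}=\sum_\eta|F_\eta|e^{\kappa|\eta|}$. A site index on $B$, $Y$ or $Z$ denotes a translation.

#### 1. One holon

**Lemma 3.** *There are an operator $B_0=\sigma_0+Y$ of charge one and real numbers $u_y=u_{-y}$ such that*

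$$\mathcal LB_x=\sum_yu_yB_{x+y},\qquad \|wY\|_{(10)}+\sum_y\big|u_y+\delta_{|y|,1}\big|e^{10|y|}\le c\varepsilon .\tag{12}$$

*Proof.* Let $\mathsf P$ project onto the configurations with $d=0$, which at charge one are single holes. With $\mathsf PY=0$, the equation in (12) reads

$$\sum_yu_y\sigma_y=\mathsf P(\mathcal T+\mathcal R)B_0,\qquad dY=\varepsilon\Big[\sum_yu_yY_y-(1-\mathsf P)(\mathcal T+\mathcal R)B_0\Big].$$

We insert the first equation into the second. Since $w\le3d$ on $Y$, the bounds (3) make the result a contraction on the ball $\|dY\|_{(10)}\le c\varepsilon$. The estimate of $u_y$ follows from $\mathcal T\sigma_0=-\sigma_1-\sigma_{-1}$. Reality and reflection symmetry follow from uniqueness. ∎

The holon dispersion is $\omega(k)=\sum_yu_ye^{-iky}$. It is real for real $k$ and equals $-2\cos k+O(\varepsilon)$ uniformly for $|\operatorname{Im}k|\le1$.

#### 2. Two holons

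Put $K=k_1+k_2$ and $E=\omega(k_1)+\omega(k_2)$.

**Lemma 4.** *Fix $\delta_0>0$ and let $\varepsilon/\delta_0$ be sufficiently small. On the domain $|\operatorname{Im}k_i|<\frac14$, $|1+e^{iK}|>\delta_0$, there are an analytic function $S(k_1,k_2)$ and an analytic family $Z(k_1,k_2)$ of charge two with $|S+1|+\|wZ\|_{(1)}\le c\varepsilon/\delta_0$. For every smooth $A(k_1,k_2)$ supported in the real part of this domain, the wave packet*

$$\mathbb F[A]=\sum_{x,y}B_xB_y\int A\,e^{i(k_1x+k_2y)}\big(1_{x<y}+S\,1_{x>y}\big)+\sum_z\int A\,e^{iKz}Z_z\tag{13}$$

*satisfies $\mathcal L\,\mathbb F[A]=\mathbb F[EA]$.*

*Proof.* We first remove the center of mass. Let $\pi_K$ translate a configuration $\zeta$ with leftmost site $a$ so that this site becomes $0$, and multiply it by $e^{-iKa}$. This leaves sums of the form $\sum_z\int Ae^{iKz}Z_z$ unchanged, and we seek $Z$ in the range of $\pi_K$.

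Since $\operatorname{diam}\zeta+|a|/2\le3|\zeta|$, the map $\pi_K$ is bounded from $\|\cdot\|_{(3)}$ to $\|\cdot\|_{(1)}$. If $\eta$ has leftmost site $0$, then also $\operatorname{diam}\zeta+|a|/2\le|\eta|+3\nu(\zeta,\eta)$. Hence (3) gives

$$\|\pi_K\mathcal TZ\|_{(1)}\le c\|wZ\|_{(1)},\qquad\|\pi_K\mathcal RZ\|_{(1)}\le c\varepsilon\|wZ\|_{(1)} .\tag{14}$$

Next we apply $\mathcal L-E$ term by term to $\sum_{x<y}e^{i(k_1x+k_2y)}B_xB_y$. By (7) and (12), the result is $\sum_ze^{iKz}R_z(k_1,k_2)$, where $R_z$ is the translate of

$$R(k_1,k_2)=\pi_K\Big[\sum_{r\ge1}e^{ik_2r}\Gamma(B_0,B_r)+\sum_{r\in\mathbb Z}e^{ik_2r}m_rB_0B_r\Big],$$

$$m_r=\sum_au_a\big[e^{-ik_1a}(1_{r>-a}-1_{r>0})+e^{-ik_2a}(1_{r>a}-1_{r>0})\big].$$

Both sums converge in $\|\cdot\|_{(3)}$. Only $|a|\ge|r|$ contributes to $m_r$. A configuration $\eta$ of $B_0$ and the translate by $r$ of another such configuration $\eta'$ contribute to $\Gamma$ only if $r\le|\eta|+|\eta'|+1$. Their output obeys $|\zeta|\le|\eta|+2|\eta'|+1+\nu$, where $\nu$ is measured from the union of the two supports. The decay rate $10$ in (3) and (12) is therefore sufficient.

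At $\varepsilon=0$ we have $\Gamma(\sigma_0,\sigma_r)=0$ for $r\ge1$, $\sigma_0^2=0$, and $m_1=e^{ik_1}+e^{-ik_2}$. Thus

$$R(k_1,k_2)=(1+e^{iK})\sigma_0\sigma_1+O(\varepsilon).$$

All these rearrangements converge absolutely after integration against $A$. It remains to solve

$$(\pi_K\mathcal L-E)Z+R(k_1,k_2)+S\,R(k_2,k_1)=0 .\tag{15}$$

Write $S=-1-z_0$ and $Z=\sum_{r\ge1}z_r\sigma_0\sigma_r+Z'$, where $Z'$ contains only configurations with $d\ge1$. We give the unknowns the norm

$$\sum_{r\ge0}|z_r|e^r+U\|dZ'\|_{(1)} .$$

The inhomogeneous term of (15) is $R(k_1,k_2)-R(k_2,k_1)=O(\varepsilon)$. By (14), and since $w\le4d$ on $Z'$, the linear part differs by $O(\varepsilon)$ from a map with two blocks. One block is $Z'\mapsto UdZ'$, an isometry. The other assigns to $\sigma_0\sigma_r$, for $r\ge1$, the coefficient

$$-(1+e^{iK})z_{r-1}+2(\cos k_1+\cos k_2)z_r-(1+e^{-iK})z_{r+1}.$$

With the shift $(\Theta z)_r=z_{r+1}$, this coefficient equals

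$$-(1+e^{iK})\big[(1-e^{-ik_1}\Theta)(1-e^{-ik_2}\Theta)z\big]_{r-1}.$$

Since $\|e^{-ik_i}\Theta\|\le e^{-3/4}$, the second block has an inverse of norm at most $c/\delta_0$. A Neumann series now solves (15), uniformly and hence analytically on the domain. ∎

### D. Propagation of several holons

Fix rescaled times $0\le s_1<\dots<s_n<\tau$, and put $\mathcal U(s)=e^{-i(H-E_0)s/\gamma}$. For smooth periodic $f$, let $\sigma(f)=\sum_x\sigma_x\int f(k)e^{ikx}$, so that $\sigma(1)=\sigma_0$. We define

$$\Phi[f_1\otimes\dots\otimes f_n]=\mathcal U(\tau-s_n)\sigma(f_n)\cdots\mathcal U(s_2-s_1)\sigma(f_1)\Omega$$

and extend $\Phi$ linearly to finite sums of such products.

Choose bonds $j_1,\dots,j_m$, independent of $L$, with $\gamma j_l\to\xi_l\in[-\infty,\infty]$. Let $\Pi_{\mathbf q}$ project onto $(Q_{j_1},\dots,Q_{j_m})=\mathbf q$. The classical world lines and the corresponding charges are

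$$y_i(s)=2(s-s_i)\sin k_i,\qquad q_l(k)=\#\{i:\ y_i(\tau)>\xi_l\}.$$

**Lemma 5.** *For fixed amplitudes $A,A'$ and a fixed site $x$:*

*(a) $(1-P_x)\Phi[A]=o(1)$.*

*(b) $\langle\Phi[A],\Phi[A']\rangle=\int\bar AA'+o(1)$.*

*(c) $\|\Pi_{\mathbf q}\Phi[1]\|^2=\int1_{\mathbf q(k)=\mathbf q}+o(1)$.*

*Proof.* Constants in this proof may depend on the times and amplitudes. We call an error negligible if it is $O(\gamma^M)$ for every $M$, uniformly for small $\varepsilon$.

*Step 1: geometry.* Call $k^*$ regular if the following conditions hold:

- The velocities $v_i=2\sin k_i^*$ are nonzero and distinct.
- The crossing times $(v_is_i-v_js_j)/(v_i-v_j)$ differ from each other, from every $s_l$ and from $\tau$.
- No endpoint $y_i(\tau)$ equals any $\xi_l$.

Each condition excludes the zero set of a nonzero polynomial in the velocities, so almost every $k^*$ is regular. Distinct velocities also imply $k_i^*+k_j^*\ne\pi \pmod{2\pi}$, as Lemma 4 requires.

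Fix a regular $k^*$ and its world lines. Cut $[s_1,\tau]$ at the times $s_i$ and between consecutive crossings, so that each piece contains at most one crossing. For small $\delta>0$, the lines present at each cut and at $\tau$ are more than $4\delta$ apart. Within a piece this remains true for all pairs except the crossing pair. We also require each $y_i(\tau)$ to be more than $4\delta$ away from $0$ and from the $\xi_l$.

Choose a box around $k^*$ on which all $|1+e^{i(k_i+k_j)}|$, $i\ne j$, are bounded below and $\tau|\omega'(k_i)-v_i|<\delta/2$ for small $\varepsilon$. We call a product of smooth functions narrow if it is supported in such a box.

*Step 2: free motion.* Start with a narrow amplitude. Replacing every $\sigma_x$ by $B_x$ changes $\Phi$ by $O(\varepsilon)$. For a smooth $A$ supported in the box, not necessarily a product, define

$$F_t[A]=\sum_{x_1,x_2,\dots}\Big(\prod_iB_{x_i}\Big)\int A(k)\prod_ie^{i[k_ix_i-\omega(k_i)(t-s_i/\gamma)]},\tag{16}$$

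with one factor for each holon present at time $t$. The creation of holon $i$ replaces $A$ by $A\otimes f_i$ exactly.

Define the windows $W_i(t)=\{x:|\gamma x-y_i(\gamma t)|\le\delta\}$. For $x_i\notin W_i(t)$, the $k_i$-derivative of the phase has modulus at least $\frac12|x_i-y_i(\gamma t)/\gamma|$, and its higher derivatives are $O(1/\gamma)$. Repeated integration by parts in all such variables shows that the terms with some $x_i\notin W_i(t)$ have negligible total weight.

By (12), $(i\partial_t-\mathcal L)F_t[A]$ is obtained from (16) by replacing $\prod_iB_{x_i}$ with $-\Gamma(B_{x_1},B_{x_2},\dots)$. On a piece without a crossing, the windows are more than $2\delta/\gamma$ apart. For positions inside the windows, $\Gamma$ is then exponentially small in $1/\gamma$, by (12) and the support property of (7). Hence (6) shows that $F_t[A]\Omega$ follows the true evolution up to a negligible error.

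*Step 3: collisions.* Suppose holons $i$ and $j$ cross on a piece, with $i$ initially on the left. In (16) we replace their two factors by the scattering state (13), treating the other momenta as parameters. Call the result $F_t^{ij}[A]$.

By Cauchy's estimate, the derivatives of $S$ and $Z$ are bounded uniformly in $\varepsilon$. The integration by parts therefore applies as before. It also confines the position $z$ in (13) to $W_i(t)\cap W_j(t)$, up to negligible terms.

By Lemmas 3 and 4, $(i\partial_t-\mathcal L)F^{ij}_t[A]$ involves only $\Gamma$ with the colliding pair treated as a single factor. It is negligible because all other windows remain separated.

At the start of the piece, $W_i$ lies to the left of $W_j$, so $F^{ij}_t[A]=F_t[A]$ up to negligible terms. At the end the order is reversed, and $F^{ij}_t[A]=F_t[SA]$ up to negligible terms. A collision thus multiplies the amplitude by a smooth function and does not enlarge its support.

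After finitely many pieces we obtain $\Phi[A]=F\Omega+o(1)$. Dropping negligible tails, we may assume that each configuration of $F$ consists of $n$ parts of unit charge, located within $2\delta/\gamma$ of the points $y_i(\tau)/\gamma$. For small $\gamma$, this gives $[P_x,F]=0$ and $[Q_{j_l},F]=q_l(k^*)F$. By (8) and (9),

$$\|(1-P_x)F\Omega\|+\|(Q_{j_l}-q_l(k^*))F\Omega\|\le c\varepsilon\|F\Omega\| .$$

The vector $\Phi[A]$ is bounded and $Q_{j_l}$ has integer spectrum. For narrow $A$ we have therefore proved (a), together with

$$\Pi_{\mathbf q}\Phi[A]=\Phi[1_{\mathbf q(k)=\mathbf q}A]+o(1).\tag{17}$$

The indicator here is constant on the support of $A$.

*Step 4: general amplitudes.* We use induction on $n$. The case $n=0$ follows from (8) and (9).

Let $\Psi,\Psi'$ be two of the states just before the last holon is created. They satisfy (a) by induction. We have $\sigma_x^\dagger\sigma_x=P_x$, and $\|\sigma_x^\dagger\sigma_y\Psi'\|\le\|(1-P_x)\Psi'\|$ for $x\ne y$. Since the Fourier coefficients of smooth functions are summable,

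$$\langle\sigma(f)\Psi,\sigma(g)\Psi'\rangle=\langle\Psi,\Psi'\rangle\int\bar fg+o(1).$$

Unitarity of the last evolution now gives (b).

Finite sums of narrow amplitudes are dense in $L^2$, because their boxes cover a set of full measure. By (b), we can approximate any amplitude by such a sum with an arbitrarily small limiting error in $\Phi$. This extends (a) to all $A$. Applied to $A=1$, together with (17) and (b), it gives (c). ∎

## III. Results

### A. Density and current profiles

We define the *Poisson holon gas* as follows. Emission times $s_i>0$ form a Poisson process of unit rate. Each emitted holon has an independent, uniformly distributed momentum $k_i$ and moves along $y_i(s)=2(s-s_i)\sin k_i$.

**Theorem 1.** *Fix $\tau>0$ and set $t=\tau/\gamma$. Let $L\to\infty$, and then let $\gamma\to0$ and $U\to\infty$ in any manner.*

*(i) If $\gamma j_l\to\xi_l$, the joint law of the rescaled loss times and of $Q_{j_1},\dots,Q_{j_m}$, measured at time $t$, converges in total variation. The limit is the joint law, in the Poisson holon gas at time $\tau$, of the emission times and the numbers of holons to the right of $\xi_1,\dots,\xi_m$.*

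*(ii) Uniformly in $j\ge0$, with the supremum over $j$ taken after $L\to\infty$,*

$$\langle Q_j\rangle_t=\frac1\pi\int_0^\tau\arccos\Big(\min\Big\{1,\frac{\gamma j}{2s}\Big\}\Big)ds+o(1).\tag{18}$$

*Consequently, for $0<\tau_1<\tau_2$,*

$$\int_{\tau_1/\gamma}^{\tau_2/\gamma}\langle\mathcal J_j\rangle\,dt=-\frac1\pi\int_{\tau_1}^{\tau_2}\arccos\Big(\min\Big\{1,\frac{\gamma j}{2s}\Big\}\Big)ds+o(1).\tag{19}$$

*Proof.* We use quantum trajectories [18]. With $H_{\rm eff}=H-E_0-i\gamma n_0/2$, the amplitude for losses at times $t_1<\dots<t_n<t$ is

$$\psi_t(t_1,\dots,t_n)=\gamma^{n/2}e^{-iH_{\rm eff}(t-t_n)}b_0\cdots b_0e^{-iH_{\rm eff}t_1}\Omega .$$

We regard $\psi_t$ as a single vector, with a scalar product that includes the sum over $n$ and the integral over the loss times. Then $\|\psi_t\|=1$.

Define $\varphi_t$ in the same way, with $b_0$ replaced by $\sigma_0$ and $H_{\rm eff}$ by $H-E_0-i\gamma/2$. Its components are $\gamma^{n/2}e^{-\gamma t/2}\Phi[1]$, and $\|\varphi_t\|\le1$.

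In the derivative of the overlap, the upper integration limits contribute $\gamma b_0^\dagger\sigma_0=\gamma P_0$, and the damping terms contribute $-\gamma(n_0+1)/2$. Hence

$$\frac d{dt}\langle\psi_t,\varphi_t\rangle=-\frac\gamma2\big\langle(n_0+1)\psi_t,(1-P_0)\varphi_t\big\rangle .$$

The Cauchy-Schwarz inequality gives

$$|1-\langle\psi_t,\varphi_t\rangle|^2\le\Big(\gamma\int_0^t\langle(n_0+1)^2\rangle\,dt'\Big)\Big(\gamma\int_0^t\|(1-P_0)\varphi_{t'}\|^2dt'\Big).$$

The first factor is bounded by (11). In rescaled times, the second is an integral of $\|(1-P_0)\Phi[1]\|^2\le1$ against a fixed finite measure. It is $o(1)$ by Lemma 5(a) and the reverse Fatou lemma. Thus $\psi_t-\varphi_t=o(1)$.

In rescaled times, $\varphi_t$ gives the outcome $(s_1,\dots,s_n;\mathbf q)$ the density $e^{-\tau}\|\Pi_{\mathbf q}\Phi[1]\|^2$. Lemma 5(c) now proves (i).

For (ii) we must control rare large values of $Q_j$. Let $\tilde Q_j$ be $Q_j$ truncated to the interval $[0,N]$. Both $Q_j$ and $N-Q_j$ are deficits of intervals, so (10) and (11) give

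$$\langle|Q_j-\tilde Q_j|\rangle\le c\varepsilon(1+\tau).$$

By (1) and (11), $\langle N\rangle\le\tau+o(1)$, and $N$ converges in law to a Poisson variable of mean $\tau$. Hence $N$, and with it $\tilde Q_j$, is asymptotically uniformly integrable.

If $\gamma j\to\xi\ge0$, the mean of $Q_j$ therefore tends to $\int_0^\tau\operatorname{Prob}(2s\sin k>\xi)\,ds$. This limit is continuous in $\xi\in[0,\infty]$, so compactness gives the uniform statement (18). Equation (19) follows from (1). ∎

Restoring $J$, the coarse-grained profiles for $|j|<2Jt$ are

$$1-\langle n_j\rangle\simeq\frac{\gamma}{2\pi J}\operatorname{arccosh}\frac{2Jt}{|j|},\qquad\langle\mathcal J_j\rangle\simeq-\operatorname{sgn}(j)\,\frac\gamma\pi\arccos\frac{|j|}{2Jt}.\tag{20}$$

These are the shapes that free particles emitted by a weak source produce, cf. Refs. [4–6]. Theorem 1 establishes them for the interacting chain, even when $1/\gamma$ is arbitrarily large compared with $U$.

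Inside the light cone, the current is strictly inward on every time window of order $1/\gamma$. Outside it, the integrated current vanishes in the limit. The deficit within the light cone equals $\gamma t+o(1)$ and does not saturate.

Lemma 2 also bounds the net outward flow at any loss rate. Equation (9) gives $|\langle Q_j\rangle_0|\le c\varepsilon$. Together with (1), (10) and (11), this yields

$$\int_0^t\langle\mathcal J_j\rangle\,dt'\le c\varepsilon(1+\gamma t)\qquad(j\ge0,\ \gamma>0,\ \gamma t\le U).$$

### B. Particle loss at longer times

Close to the defect we can reach times $t\gg1/\gamma$ with an explicit error. The proof uses a positive commutator, in the spirit of Ref. [19].

**Theorem 2.** *Let $\theta=(1+\gamma t)(t^{-1}+U^{-1/2})$. If $\theta$ is below a fixed constant and $L$ is sufficiently large, then*

$$\Big|\frac1t\int_0^t\langle n_0\rangle\,dt'-1\Big|\le c\,\theta^{1/8}.\tag{21}$$

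*For $j\ge0$, the average of $\langle\mathcal J_j\rangle$ over $[t/2,t]$ equals*

$$-\frac\gamma2\Big[1+O(\theta^{1/8})+O\Big(\frac{j+1}{\gamma t}\Big)\Big].\tag{22}$$

For $\gamma\ll1$, the parameter $\theta$ is small throughout the window $1\ll t\ll\sqrt U/\gamma$.

*Proof.* Define

$$h_x=|0\rangle\langle0|_x,\qquad a_x=\prod_{y<x}(1-2h_y)\,\sigma_x^\dagger .$$

These operators obey $a_x^\dagger a_x=h_x$ and $\{a_x,a_y^\dagger\}=\delta_{xy}1_{n_x\le1}$. We also introduce the hole current and its flux,

$$I_x=i(a_{x+1}^\dagger a_x-\text{h.c.}),\qquad G_x=2h_x-(a_{x+1}^\dagger a_{x-1}+\text{h.c.}).$$

Since $I_x$ commutes with $D$, the free-fermion equation of motion gives

$$i[H,I_x]=G_x-G_{x+1}+O_x .$$

The remainder $O_x$ acts on $[x-1,x+2]$ and satisfies $O_x^2\le c(1+n_{x-1}+n_{x+2})$. Its matrix elements vanish between states with no multiple occupancy on these four sites. Therefore (11) and the Cauchy-Schwarz inequality give $|\langle O_x\rangle|\le c\langle p_{[x-1,x+2]}\rangle^{1/2}$.

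Choose

$$\ell=\lceil(1+\gamma t)\theta^{-1/2}\rceil,\qquad r=\lceil\theta^{-1/4}\rceil,\qquad m=\lceil\theta^{-1/8}\rceil .$$

We have $\sum_{x\in I}h_x=Q_I+p_I$, and (10) applied to the two outer intervals gives $Q_I\le N+c\varepsilon\mathcal E$. At all times up to $t$, Lemma 2 then implies

$$\sum_{|x|\le\ell}|\langle O_x\rangle|\le c\ell\sqrt\varepsilon,\qquad\sum_{|x|\le\ell}|\langle G_x\rangle|\le4\sum_{|x|\le\ell+1}\langle h_x\rangle\le c(1+\gamma t+\varepsilon\ell).$$

Let $g_x=(1-|x|/r)_+$, and define a finitely supported sequence $f_x$ by

$$f_x-f_{x-1}=g_x-\frac r{2\ell+1}1_{|x|\le\ell}.$$

It satisfies $|f_x|\le r$. The operator $M=\sum_xf_xI_x$ thus has norm at most $cr\ell$. The dissipator acts only on $I_{-1}$ and $I_0$, and contributes at most $c\gamma r$ to $d\langle M\rangle/dt$. Averaging this derivative over $[0,t]$, which we denote by a bar, we obtain

$$\sum_xg_x\overline{\langle G_x\rangle}\le cr\Big(\frac\ell t+\gamma+\ell\sqrt\varepsilon+\frac{1+\gamma t}\ell\Big)\le cr\theta^{1/2}.$$

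For $\Delta_x=a_{x+1}-a_{x-1}$ we have $\Delta_x^\dagger\Delta_x=G_x+h_{x+1}+h_{x-1}-2h_x$. Summation by parts gives

$$\sum_xg_x\overline{\langle\Delta_x^\dagger\Delta_x\rangle}\le cr\theta^{1/2}+\frac2r\le c\theta^{1/4}.$$

Now write

$$a_0=\frac1m\sum_{l=0}^{m-1}a_{2l}-\sum_{l=1}^{m-1}\Big(1-\frac lm\Big)\Delta_{2l-1}.$$

By the anticommutation relations, the first term has norm at most $m^{-1/2}$. For small $\theta$ we have $g_{2l-1}\ge\frac12$ in the second term. Hence

$$\overline{\langle h_0\rangle}\le\frac2m+cm\theta^{1/4}\le c\theta^{1/8}.$$

Since $n_0=1-h_0+p_{\{0\}}$ and $\langle p_{\{0\}}\rangle\le c\varepsilon(1+\gamma t)\le c\theta$, this proves (21).

The continuity equation and reflection symmetry give, for all parameters,

$$\int_{t_1}^{t_2}\langle\mathcal J_j\rangle\,dt=-\frac\gamma2\int_{t_1}^{t_2}\langle n_0\rangle\,dt-\frac12\Big[\sum_{|x|\le j}\langle n_x\rangle\Big]_{t_1}^{t_2}.\tag{23}$$

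In the present regime the last term is $O(j+1)$ by (11). Applying (21) at $t$ and at $t/2$ yields (22). ∎

### C. Initial conditions

Motivated by the bistability seen in Ref. [2], Ref. [10] also considers the initial state $b_0\Omega/\|b_0\Omega\|$. By (10), $\|(b_0-\sigma_0)\Omega\|^2\le2\langle p_{\{0\}}\rangle_\Omega\le c\varepsilon$. The excess energy is bounded as well:

$$\langle b_0\Omega,(H-E_0)b_0\Omega\rangle=\Big\langle-Un_0(n_0-1)-\tfrac12\sum_{\beta\ni0}T_\beta\Big\rangle_\Omega\le c .$$

Hence (11) remains valid. Since Lemma 5 allows $s_1=0$, Theorem 1(i) holds with one additional holon emitted at time zero, and Theorem 2 holds unchanged. In the window $1\ll\gamma t\ll\sqrt U$, the two initial states have the same loss rate and the same current near the defect to leading order.

### D. Comparison with the simulations

We have not tracked the constants, so the theorems do not cover the specific point $U=12$, $\gamma=0.025$. The identity (23), however, applies there.

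For $t\in[150,200]$, Ref. [10] reports $\langle n_0\rangle\approx0.9$ and almost constant densities near the defect. About $1.1$ particles are then lost during this interval, and (23) requires a mean current of about $-0.011$ on the nearby bonds to the right of the defect. An outward mean current at $j=6$ would require the central 13 sites to lose more than $1.1$ particles. The reported densities are therefore incompatible with a sustained reversed current on that bond. We cannot determine the origin of the discrepancy from the published data.

## IV. Conclusions

We have solved the dynamics of a one-dimensional Mott insulator with one lossy site in the limit $\gamma\ll J\ll U$, at all times of order $1/\gamma$. Holon collisions do not change the macroscopic motion, and the loss record and charge distribution converge to those of a Poisson gas. The time-averaged currents point towards the defect and the depleted region grows ballistically. This rules out, in the asymptotic regime, the metastable state proposed in Ref. [10]. Near the defect, the inward current persists for $1\ll\gamma t\ll\sqrt{U/J}$.

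Our statements about currents concern time averages and do not exclude brief oscillations of either sign. A rate of convergence in Theorem 1 and the limit $t\to\infty$ at fixed $\gamma$ and $U$ remain open.
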